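\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\epsilon}
\newcommand{\emp}{\varnothing}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\title[Prescribed projections under finite order contact]{Prescribed projections under finite order contact and efficient covering by spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

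\begin{document}
\begin{abstract}
We prove a prescribed projection theorem for families of $C^k$ submersions from open subsets of $\R^n$ to $\R^m$, assuming only that distinct fibers do not have contact of order $k$. The projections are prescribed for every value of the parameter, and the error can also be made null for any given $\sigma$-finite measure. The case $n=2$, $m=k=1$ strengthens a recent theorem of Chang, Fraser, McDonald, Meyer, and Taylor. For real analytic families we obtain a necessary and sufficient condition, and we show that it is not sufficient for smooth families. As an application, every measurable planar set can be covered by full unit circles with measure zero error. This answers a question of Chang, McDonald, and Taylor.
\end{abstract}
\maketitle

\section{Introduction}

By Marstrand's theorem \cite{Mar}, the orthogonal projections of a planar Borel set have positive length in almost every direction if its dimension exceeds $1$, and they are all null if its dimension is less than $1$. In dimension exactly $1$ there is no such rigidity. Davies \cite{Dav} proved that every measurable planar set can be covered by full lines without increasing its area. The dual form of this \textit{efficient covering theorem} is a \textit{prescribed projection theorem}: given sets $F_\theta\subset\R$ depending measurably on $\theta$, there is one set whose projection in direction $\theta$ equals $F_\theta$ up to a null set, for almost every $\theta$. Falconer \cite{Fal} extended this to orthogonal projections in $\R^n$. Cs\"ornyei \cite{Cs} showed that in Davies's covering theorem area can be replaced by any $\sigma$-finite Borel measure.

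Non-linear versions are more recent. Chang, McDonald, and Taylor \cite{CMT} obtained efficient coverings by translates of the graph of a $C^1$ function with strictly monotone derivative. They asked whether the same holds for the whole unit circle, and more generally which families of curves have this property. The closest earlier result to ours is due to Chang, Fraser, McDonald, Meyer, and Taylor \cite[Theorem 1.2]{CFMMT}; it is used in \cite{CCGSYZ} to construct Nikodym-type sets. It concerns a $C^1$ family of functions $\phi_\al$, $\al\in\R$, with nonvanishing gradients on open subsets of the plane. It prescribes $\phi_\al(E)$ for almost every $\al$ under three hypotheses:
\begin{enumerate}[label=(\roman*)]
\item the direction of the level curve through each point is strictly increasing in $\al$, within a half turn;
\item the functions and their gradients extend continuously to the boundary, with nonzero gradient;
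\item the domains are convex.
\end{enumerate}
The last two may be replaced there by a ``rectangle squishing'' condition. The first forbids tangent level curves, and so it excludes full circles.

In this paper we remove (ii) and (iii), and we replace (i) by a condition which allows tangencies of any finite order. The result holds in all dimensions, for every parameter, and for arbitrary measures. We then ask whether the obvious necessary condition is sufficient, and show that it is for analytic families but not for smooth ones.

\subsection{Definitions and main theorems}

Fix integers $1\le m<n$, put $d=n-m$, and let $k\in\{1,2,\dots,\infty\}$. Let $A$ be a locally compact separable metric space, let $D\subset A\times\R^n$ be open, and let $\phi:D\to\R^m$. We write $\phi_\al(x)=\phi(\al,x)$, and $\phi_\al(E)$ denotes the image of the part of $E$ on which $\phi_\al$ is defined.

\begin{dfn}
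We call $\phi$ a \textbf{$C^k$ family} if $\phi$ and its partial derivatives in $x$ of order at most $k$ are continuous on $D$, and the matrix $\partial_x\phi$ has rank $m$ everywhere.
\end{dfn}

Put $Y=A\times\R^m$. For $y=(\al,\be)\in Y$, the \textbf{fiber} $Z_y=\phi_\al^{-1}(\be)$ is empty or a $d$-dimensional $C^k$ submanifold of $\R^n$. Fibers with different indices count as distinct. For $F\subset Y$ let $F_\al=\{\be:(\al,\be)\in F\}$. As in \cite{CFMMT}, we set
\[
\phi^*(E)=\{y\in Y: Z_y\cap E\neq\emp\},\qquad\text{so that}\qquad \phi^*(E)_\al=\phi_\al(E).
\]

\begin{dfn}[Contact]
Two $d$-dimensional $C^k$ submanifolds have \textbf{contact of order $k$} at a common point if, in linear coordinates in which both are graphs near that point, the two functions have the same derivatives of order at most $k$ there. We let $T$ be the set of $y\in Y$ such that $Z_y$ has contact of order $k$, at some point, with another fiber.
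\end{dfn}

Contact at a point is an equivalence relation and does not depend on the coordinates. Contact of order $1$ means that the tangent spaces are equal.

\begin{thm}[Prescribed projection theorem]\label{main}
Let $\phi$ be a $C^k$ family and let $\mu$ be a $\sigma$-finite Borel measure on $Y$. There is a $G_\delta$ set $N\subset Y$, with $\mu(N)=0$ and $|N_\al|=0$ for every $\al\in A$, such that the following holds. For every $F\subset\phi^*(\R^n)$ there is a set $E\subset\R^n$, which is Borel if $F$ is Borel, with
\[
F\subset\phi^*(E)\subset F\cup N\cup T.
\]
In particular, if $T=\emp$, or just $|T_\al|=0$ for every $\al$, then
\begin{equation}\label{pp}
\phi_\al(E)\supset F_\al\quad\text{and}\quad|\phi_\al(E)\setminus F_\al|=0\qquad\text{for every }\al\in A.
\end{equation}
If $\mu(T)=0$, then $\mu(\phi^*(E)\setminus F)=0$.
\end{thm}

\begin{rmk}
Take $A=\R$, $n=2$, $m=k=1$. Hypothesis (i) implies $T=\emp$. A Lebesgue measurable $F$ can be enlarged by a null set to a Borel subset of the open set $\phi^*(\R^2)$. Hence Theorem \ref{main} gives \cite[Theorem 1.2]{CFMMT} without (ii), (iii), or the squishing condition. When $F$ is Borel, it also removes the exceptional set of parameters.
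\end{rmk}

We say that $\phi$ has the \textbf{prescribed projection property} if for every Borel $F\subset\phi^*(\R^n)$ there is a Borel set $E$ satisfying \eqref{pp}. It has this property \textbf{locally} if its restriction to $D\cap(A\times O)$ has it for every open $O\subset\R^n$. The obvious obstruction is that two fibers may overlap. Let $S\subset T$ be the set of $y$ such that $Z_y$ coincides with another fiber in a neighborhood of one of its points.

\begin{thm}[Characterization]\label{char}
Let $\phi$ be a $C^k$ family which satisfies one of the following:
\begin{enumerate}
\item $k=\infty$ and every $\phi_\al$ is real analytic;
\item every point of $D$ has an open neighborhood $D'$ such that no two fibers of $\phi|_{D'}$ have contact of order $k$.
\end{enumerate}
Then $\phi$ has the prescribed projection property locally if and only if $|S_\al|=0$ for every $\al$.
\end{thm}

Condition (2) includes the $C^1$ families for which (i) holds only locally. One might hope that Theorem \ref{char} holds for all smooth families, at least if fibers are required to meet in null sets. This is false.

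\begin{thm}[A smooth counterexample]\label{counter}
There are a function $h\in C^\infty([0,1]^2)$ and a compact null set $C_0\subset(0,1)$ such that the maps
\[
\phi_\al(t,z)=z-h(\al,t),\qquad \al\in(0,1),\quad (t,z)\in(0,1)\times\R,
\]
have the following properties.
\begin{enumerate}[label=(\alph*)]
\item Any two distinct fibers meet in a set of length zero.
\item If $E$ is Borel and $\phi_\al(E)=\R$ for all $\al\in C_0$, then $|\phi^*(E)|=\infty$.
\end{enumerate}
\end{thm}

We do not know a necessary and sufficient condition that covers all smooth families.

The proof of Theorem \ref{main} rests on a statement about generic points (Theorem \ref{generic}). After a negligible set of fibers is discarded, every fiber through a Baire generic point of a $d$-dimensional submanifold has contact with that submanifold. For $k=1$ we prove this with Venetian blinds, which are also the tool of \cite{Fal,CMT,CFMMT}. Our blinds are the graph of a sum of sawtooth functions, in the spirit of Sawyer's function \cite{Saw}. For larger $k$ we apply the first order statement to the derivatives of the fibers. For lines in the plane, coverings using a residual set of lines through each point are due to Cs\"ornyei \cite{Cs}; see \cite{Kor,CCHK} for other category arguments in this area. Applications are given in Section \ref{sec:app}.

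\subsection{Notation and conventions}
Lebesgue measure is denoted by $|\cdot|$. A property holds for \textbf{generic} $x\in W$ if it holds outside a meager subset of $W$. Submanifolds are embedded and without boundary, so Baire's theorem applies to them. We write $X\lesssim X'$ or $X=O(X')$ if $|X|\le CX'$ for a constant $C$, and $X\approx X'$ if $X\lesssim X'\lesssim X$.

\section{Preliminary geometric lemmas}

\subsection{Small sets}
\begin{dfn}
Let $\Lambda$ be a metric space. A set $X\subset\Lambda\times\R^m$ is \textbf{small} if for every $\e>0$ there is an open set $U\supset X$ with $|U_\lambda|\le\e$ for all $\lambda\in\Lambda$.
\end{dfn}

Every slice of a small set is null. Countable unions of small sets are small, and every small set lies in a small $G_\delta$ set. A $\sigma$-finite Borel measure $\mu$ has the same null sets as some finite Borel measure, which is outer regular. So a set which is small and $\mu$-null lies in a $G_\delta$ set with both properties.

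\subsection{Fibers as graphs}
A matrix $R\in GL_n(\Q)$ gives coordinates $x=R(t,z)$ with $(t,z)\in\R^d\times\R^m$. We say that $R$ is \textbf{adapted} to a $d$-dimensional submanifold at $x$ if the tangent space at $x$ meets $R(\{0\}\times\R^m)$ only in $0$. The submanifold is then a graph over $t$ near $x$. Given two submanifolds through $x$, some $R$ is adapted to both, since each imposes an open dense condition on $GL_n(\R)$.

\begin{lem}[Charts]\label{charts}
Let $\phi$ be a $C^k$ family. There are countably many \textbf{charts} $(R,V,B,B',f)$, where $R\in GL_n(\Q)$, the sets $V\subset Y$, $B\subset\R^d$, $B'\subset\R^m$ are open, and $f:V\times B\to B'$, such that:
\begin{enumerate}[label=(\alph*)]
\item $Z_y\cap R(B\times B')=\{R(t,f(y,t)):t\in B\}$ for all $y\in V$;
\item $f$ and its derivatives in $(\be,t)$ of order at most $k$ are continuous, and $\partial_\be f$ is invertible;
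\item if $R$ is adapted to $Z_y$ at $x\in Z_y$, then some chart with this $R$ has $y\in V$ and $x\in R(B\times B')$.
\end{enumerate}
\end{lem}
\begin{proof}
If $R$ is adapted to $Z_y$ at $x$, then $\partial_z\phi$ is invertible there. The implicit function theorem, with $\al$ as a continuous parameter, solves $\phi_\al(R(t,z))=\be$ for $z$ near $(y,x)$, and gives $\partial_\be f=(\partial_z\phi)^{-1}$. For each $R$, countably many of these charts suffice by Lindel\"of's theorem.
\end{proof}

\begin{lem}\label{sigma}
Let $\phi$ be a $C^k$ family.
\begin{enumerate}[label=(\alph*)]
\item If $O\subset\R^n$ is open, then $\phi^*(O)$ is open.
\item The set $\{(y,y',x):x\in Z_y\cap Z_{y'}\}$ is $\sigma$-compact. The triples for which $Z_y$ and $Z_{y'}$ have contact of order $k$ at $x$ form a relatively closed subset.
\item The sets $T$ and $S$ are $\sigma$-compact.
\end{enumerate}
\end{lem}
\begin{proof}
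Part (a) follows from the continuity of $f$ in the charts. The set in (b) is locally closed in the $\sigma$-compact metric space $Y\times Y\times\R^n$, hence $\sigma$-compact. Near any triple we can use two charts with the same $R$, and then contact is the equality of continuous functions. This proves (b), and the claim about $T$ follows by projection.

Finally, take two charts with the same $R$, with functions $f$ and $\tilde f$, and a rational ball $B_0\subset B\cap\tilde B$. The pairs $y\ne y'$ in $V\times\tilde V$ with $f(y,\cdot)=\tilde f(y',\cdot)$ on $B_0$ form a locally closed set. The set $S$ is the union of the projections of these countably many sets.
\end{proof}

\subsection{A sawtooth function}
Let $M\ge2$ be an integer, let $\ell_j=M^{-j}$, and let $\{\cdot\}$ denote the fractional part. Define
\[
w_M(\zeta)=\frac1M\sum_{j=1}^{M^2}\ell_j\,\{\zeta/\ell_j\},\qquad\zeta\in\R.
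\]
Then $0\le w_M\le1/M$. The function $w_M$ is right continuous and piecewise affine, and all its jumps are downward.

Suppose $1\le j\le M^2$, $u\in\ell_j\Z$, and $u\le\zeta<u+\ell_j$. Between $u$ and $\zeta$, each of the first $j$ terms of the sum increases by exactly $\zeta-u$. The remaining terms vanish at $u$ and add up to at most $\ell_j$ at $\zeta$. Hence
\begin{equation}\label{slope}
\Big|w_M(\zeta)-w_M(u)-\frac jM(\zeta-u)\Big|\le\frac{\ell_j}M.
\end{equation}
So at scale $\ell_j$ the graph of $w_M$ looks like a row of parallel slats of slope $j/M$.

\begin{lem}[Crossing]\label{cross}
If $g:[0,1/M]\to\R$ is continuous and nonincreasing, then $g(w_M(\zeta))=\zeta$ for some $\zeta\in\R$.
\end{lem}
\begin{proof}
The function $\xi(\zeta)=\zeta-g(w_M(\zeta))$ is right continuous and tends to $\pm\infty$ as $\zeta\to\pm\infty$. Since $w_M(\zeta)\le w_M(\zeta-)$, we have $\xi(\zeta)\le\xi(\zeta-)$. At $\zeta_0=\inf\{\zeta:\xi(\zeta)\ge0\}$ this gives $0\le\xi(\zeta_0)\le\xi(\zeta_0-)\le0$.
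\end{proof}

\section{The Venetian blinds construction}

This section proves the following first order statement about real valued functions. We write $y=(\lambda,\be)$ for points of $\Lambda\times\R^m$.

\begin{thm}[Venetian blinds theorem]\label{vb}
Let $\Lambda$ be a locally compact separable metric space, let $\mu$ be a $\sigma$-finite Borel measure on $\Lambda\times\R^m$, and let $\Omega\subset\Lambda\times\R^m\times\R^d$ be open. Suppose that $h:\Omega\to\R$, $\nabla_\be h$ and $\nabla_th$ are continuous, and that $\nabla_\be h$ never vanishes. Then there is a small $\mu$-null set $N\subset\Lambda\times\R^m$ with the following property. For every open $G\subset\R^d$, every $g\in C^1(G)$, and generic $t\in G$,
\begin{equation}\label{first}
y\notin N,\quad (y,t)\in\Omega,\quad h(y,t)=g(t)\qquad\Longrightarrow\qquad\nabla_th(y,t)=\nabla g(t).
\end{equation}
\end{thm}

\subsection{A single blind}
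For $p\in\R^d$ and a unit vector $e\in\R^d$, put $\rho_M=M^{-M^2-1}$ and define the open set
\[
\cO_M(p,e)=\big\{(t,z)\in\R^d\times\R:\ |t-p-w_M(\zeta)e|<\rho_M\text{ and }|z-\zeta|<\rho_M\text{ for some }\zeta\in\R\big\}.
\]
By Lemma \ref{cross}, it meets the graph of every continuous function that decreases along the segment from $p$ to $p+e/M$. We show that graphs which increase in the direction $e$ rarely meet it.

\begin{lem}\label{blind}
Let $K$ be a compact metric space, $I$ a compact interval, $Q\subset\R^d$ a closed cube, and $p\in\inter Q$. Let $h(\kappa,b,t)$ be continuous on $K\times I\times Q$, together with $\partial_bh$ and $\nabla_th$. Suppose that $\partial_bh\ne0$ and $e\cdot\nabla_t h>0$ everywhere. Then, as $M\to\infty$,
\[
\sup_{\kappa\in K}\big|\{b\in I:(t,h(\kappa,b,t))\in\cO_M(p,e)\text{ for some }t\in Q\}\big|\to0.
\]
\end{lem}
\begin{proof}
Let $M$ be large, write $w=w_M$, and fix $\kappa$. Put $H(b,s)=h(\kappa,b,p+se)$ for $0\le s\le1/M$. By compactness, $|\partial_bH|\approx1$ and $\partial_sH\approx1$. Here and below, constants do not depend on $\kappa$ or $M$.

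Divide $I$ into $M$ equal intervals, and let $I'$ be one of them. Let $a$ be the value of $\partial_sH$ at some point of $I'\times[0,1/M]$, and put $j=\lceil M/a\rceil$. Then $1\le j\le M^2$ and $|j/M-1/a|\le1/M$. By uniform continuity of $\nabla_th$,
\begin{equation}\label{parallel}
\Big|\frac jM\,\partial_sH-1\Big|\le\eta_M\qquad\text{on }I'\times[0,1/M],
\end{equation}
where $\eta_M\ge1/M$ does not depend on $\kappa$ or $I'$, and $\eta_M\to0$.

Suppose that $b\in I'$ belongs to the set we are estimating. Since $h$ is Lipschitz in $t$, there is $\zeta$ with
\begin{equation}\label{hit}
|H(b,w(\zeta))-\zeta|\lesssim\rho_M\le\ell_j/M.
\end{equation}
The function $H$ varies by $O(1/M)$ on $I'\times[0,1/M]$. So $\zeta$ lies in an interval of length $O(1/M)$ that does not depend on $b\in I'$. As $\ell_j\le1/M$, we have $u\le\zeta<u+\ell_j$ for one of $O(1/(M\ell_j))$ points $u\in\ell_j\Z$. By the mean value theorem, \eqref{slope} and \eqref{parallel}, for some $s\in[0,1/M]$,
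\[
H(b,w(\zeta))-H(b,w(u))=\partial_sH(b,s)\Big(\frac jM(\zeta-u)+O\Big(\frac{\ell_j}M\Big)\Big)=\zeta-u+O(\eta_M\ell_j).
\]
With \eqref{hit}, this gives $|H(b,w(u))-u|\lesssim\eta_M\ell_j$. For fixed $u$, this inequality confines $b$ to an interval of length $O(\eta_M\ell_j)$, because $|\partial_bH|\approx1$. Summing over $u$ gives measure $O(\eta_M/M)$ in $I'$, and summing over $I'$ gives $O(\eta_M)$.
\end{proof}

\subsection{Proof of the Venetian blinds theorem}
\begin{proof}[Proof of Theorem \ref{vb}]
We first find a small set $N$ satisfying \eqref{first}, ignoring $\mu$. Fix a countable base of relatively compact open sets for $\Lambda$. A \textbf{test} is a tuple $\tau=(V,Q,e,q)$ of the following kind:
\begin{itemize}
\item $V$ is the product of a basic open set and $m$ rational open intervals of length at most $1$;
\item $Q\subset\R^d$ is a rational closed cube, $\pm e$ is a standard basis vector, and $q\in\Q$;
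\item $\overline V\times Q\subset\Omega$, on this set $e\cdot\nabla_th>q$, and some $\partial_{\be_i}h$ has no zero on it.
\end{itemize}
There are countably many tests.

Fix a test, put $\tilde h(y,t)=h(y,t)-q\,t\cdot e$, and enumerate the rational points of $\inter Q$ as $p_1,p_2,\dots$. We apply Lemma \ref{blind} to $\tilde h$ with $b=\be_i$, letting $\kappa$ consist of $\lambda$ and the other coordinates of $\be$. By Fubini's theorem, we can choose $M_r\ge r$ so that every slice of the open set
\[
U_r=\{y\in V:(t,\tilde h(y,t))\in\cO_{M_r}(p_r,e)\text{ for some }t\in Q\}
\]
has measure at most $2^{-r}$. Then $N_\tau=\bigcap_l\bigcup_{r\ge l}U_r$ is small, and so is $N=\bigcup_\tau N_\tau$.

Now let $g\in C^1(G)$. For the test $\tau$, put $\tilde g(t)=g(t)-q\,t\cdot e$ and consider the open sets
\[
G_\tau=\{t\in G\cap\inter Q:e\cdot\nabla g(t)<q\},\qquad G_{\tau,r}=\{t\in G_\tau:(t,\tilde g(t))\in\cO_{M_r}(p_r,e)\}.
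\]
Any open ball in $G_\tau$ contains the segment from $p_r$ to $p_r+e/M_r$ for infinitely many $r$. The function $\tilde g$ decreases along such a segment, so by Lemma \ref{cross} the segment meets $G_{\tau,r}$. Thus $\bigcup_{r\ge l}G_{\tau,r}$ is open and dense in $G_\tau$ for every $l$. Consequently, a generic $t\in G$ has this property for all $\tau$: if $t\in G_\tau$, then $t\in G_{\tau,r}$ for infinitely many $r$.

Take such a $t$, and suppose that $h(y,t)=g(t)$ but $\nabla_th(y,t)\ne\nabla g(t)$. Choose $e$ and $q$ with $e\cdot\nabla g(t)<q<e\cdot\nabla_th(y,t)$. By continuity there is a test $\tau=(V,Q,e,q)$ with $y\in V$ and $t\in G_\tau$. Since $\tilde h(y,t)=\tilde g(t)$, we get $y\in U_r$ for infinitely many $r$. So $y\in N$, which proves \eqref{first}.

It remains to deal with $\mu$. Apply what we have proved to the function $h(y,t)+v$, with $y$ in the role of $\lambda$ and $v\in\R$ in the role of $\be$. We obtain a small set $\tilde N$ of pairs $(y,v)$, which we may take to be $G_\delta$. By Fubini's theorem there is a $v$ for which $N'=\{y:(y,v)\in\tilde N\}$ is $\mu$-null. The property of $\tilde N$, applied to $g+v$, shows that \eqref{first} also holds generically with $N'$ in place of $N$. Hence it holds generically for $N\cap N'$, which is small and $\mu$-null.
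\end{proof}

\section{The Baire category argument}

\subsection{Contact at generic points}
The next theorem makes no assumption on how the fibers meet each other.

\begin{thm}[Generic contact]\label{generic}
Let $\phi$ be a $C^k$ family and let $\mu$ be a $\sigma$-finite Borel measure on $Y$. There is a small $\mu$-null $G_\delta$ set $N\subset Y$ with the following property. If $W\subset\R^n$ is any $d$-dimensional $C^k$ submanifold, then for generic $x\in W$, every fiber $Z_y$ with $x\in Z_y$ and $y\notin N$ has contact of order $k$ with $W$ at $x$.
\end{thm}
\begin{proof}
Consider a chart from Lemma \ref{charts}, an index $1\le i\le m$, a multi-index $\gamma$ with $|\gamma|<k$, and $L\in\{0,1\}$. Apply Theorem \ref{vb} to
\[
h=\partial_t^\gamma f_i+Lf_i
\]
on the open subset of $V\times B$ where $\nabla_\be h\ne0$. Since $\nabla_\be f_i\ne0$, each point of $V\times B$ lies in this subset for at least one value of $L$. Let $N$ be a small $\mu$-null $G_\delta$ set containing the countably many resulting sets.

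For each $R\in GL_n(\Q)$, cover the points of $W$ at which $R$ is adapted by countably many relatively open pieces $\{R(t,g(t)):t\in G\}$ with $g\in C^k(G,\R^m)$. For each piece, each chart with the same $R$, and each $i,\gamma,L$, remove from $W$ the meager set where \eqref{first} fails for $h$ and the function $\partial^\gamma g_i+Lg_i$.

Let $x$ be a remaining point, and suppose $x\in Z_y$ with $y\notin N$. Choose $R$ adapted to both $W$ and $Z_y$ at $x$. Choose a piece and a chart with this $R$ so that $x=R(t,g(t))=R(t,f(y,t))$. We show by induction on $j$ that $f(y,\cdot)$ and $g$ have the same derivatives of order at most $j$ at $t$, for every finite $j\le k$.

The case $j=0$ is given. The case $j=1$ is \eqref{first} with $\gamma=0$ and $L=0$. Suppose the claim holds for some $j$ with $1\le j<k$. Let $|\gamma|=j$, fix $i$, and choose $L$ so that $\nabla_\be h(y,t)\ne0$. The functions $h(y,\cdot)$ and $\partial^\gamma g_i+Lg_i$ agree at $t$. By \eqref{first},
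\[
\nabla_t\partial_t^\gamma f_i(y,t)+L\nabla_tf_i(y,t)=\nabla\partial^\gamma g_i(t)+L\nabla g_i(t).
\]
The terms with the factor $L$ cancel by the case $j=1$. This gives the claim for $j+1$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be given by Theorem \ref{generic}. For $x\in\R^n$, put
\[
Y(x)=\{y\in Y\setminus N:x\in Z_y\}.
\]
Let $P_1$ and $P_2$ be the sets of $x$ for which $Y(x)$ has at least one and at least two elements, respectively. Let $P\subset P_2$ be the set of $x$ for which two fibers indexed by $Y(x)$ fail to have contact of order $k$ at $x$. The set $Y\setminus N$ is $\sigma$-compact, so $P_1$, $P_2$ and $P$ are $\sigma$-compact by Lemma \ref{sigma}(b). Define
\begin{equation}\label{defE}
E=\{x\in\R^n\setminus P:\ Y(x)\subset F\cup T\}.
\end{equation}
By definition, $\phi^*(E)\subset F\cup T\cup N$.

Let $y\in F$, and apply Theorem \ref{generic} to $W=Z_y$, which is nonempty. For generic $x\in Z_y$, all fibers indexed by $Y(x)$ have contact with $Z_y$ at $x$. They therefore have contact with each other, so $x\notin P$. Moreover, every element of $Y(x)$ other than $y$ lies in $T$. Thus $x\in E$. By Baire's theorem such an $x$ exists, so $y\in\phi^*(E)$.

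Suppose now that $F$ is Borel. For $x\in P_1\setminus P_2$, write $Y(x)=\{y(x)\}$. The map $x\mapsto y(x)$ is Borel, because the preimage of a closed set $C$ is the intersection of $P_1\setminus P_2$ with the $\sigma$-compact set $\bigcup_{y\in C\setminus N}Z_y$. If $x\in P_2\setminus P$, then $Y(x)\subset T$. Hence
\[
E=(\R^n\setminus P_1)\cup(P_2\setminus P)\cup\{x\in P_1\setminus P_2:y(x)\in F\cup T\},
\]
which is Borel.
\end{proof}

\section{Sharpness of the hypotheses}

\subsection{A necessary and sufficient condition}
\begin{proof}[Proof of Theorem \ref{char}]
\textbf{Necessity.} This part holds for every $C^k$ family. For each rational ball $O\subset\R^n$ and each $A'$ in a countable base of $A$, prescribe the open set $\phi^*(O)\cap(A'\times\R^m)$ by a set $E_{O,A'}\subset O$. Then $|\phi_\al(E_{O,A'})|=0$ whenever $\al\notin A'$.

Let $(\al,\be)\in S$. There are $(\al',\be')\neq(\al,\be)$ and a rational ball $O$ with $Z_{(\al,\be)}\cap O=Z_{(\al',\be')}\cap O\ne\emp$. Distinct fibers of one map are disjoint, so $\al'\ne\al$. Choose $A'$ containing $\al'$ but not $\al$. The set $E_{O,A'}$ meets the common piece of the two fibers, so $\be\in\phi_\al(E_{O,A'})$. Thus $S_\al$ is covered by countably many null sets.

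\textbf{Sufficiency.} Restricting $\phi$ to an open set preserves (1) and (2) and does not enlarge $S$. So it is enough to prove the prescribed projection property for $\phi$ itself. Under (1) the fibers are analytic, so $T=S$ and Theorem \ref{main} applies.

Assume (2). Let $\{\al_j\}$ be dense in $A$. Let $N_0$ be the set of $(\al,\be)$ for which one of the numbers $\be_i$ or $\be_1+\dist(\al,\al_j)$ is rational. It is a countable union of small sets. On a connected subset of $Y\setminus N_0$ all these continuous functions are constant, so the subset has at most one point. Enlarge the set given by Theorem \ref{generic} (with $\mu=0$) to a small $G_\delta$ set $N\supset N_0$, and define $Y(x)$ and $P$ as before.

Write $\{(y,x):y\in Y(x)\}$ as a countable union of compact sets $K$, such that for each $K$ the corresponding pairs $(\al,x)$ lie in a single neighborhood $D'$ as in (2). Fix a fiber $W$. The set
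\[
W_K=\{x\in W:(y,x)\in K\text{ for some }y\}
\]
is closed in $W$. Let $W'$ be a component of its interior in $W$. By Theorem \ref{generic}, for a dense set of $x\in W'$ there is $y_K(x)$ such that $(y_K(x),x)\in K$ and $Z_{y_K(x)}$ has contact with $W$ at $x$. By compactness and Lemma \ref{sigma}(b), this extends to all $x\in W'$. By (2), $y_K(x)$ is unique. The map $y_K$ has closed graph and takes values in a compact subset of $Y\setminus N_0$. It is therefore continuous, hence constant, and $W'$ is contained in $Z_{y_K(x)}$.

A generic $x\in W$ satisfies the conclusion of Theorem \ref{generic} and lies on the boundary of no $W_K$. If $x$ is such a point and $y\in Y(x)$, then $(y,x)\in K$ for some $K$, and $y=y_K(x)$. So $Z_y$ coincides with $W$ near $x$.

Now define $E$ by \eqref{defE} with $S$ in place of $T$. As in the proof of Theorem \ref{main}, we get $F\subset\phi^*(E)\subset F\cup S\cup N$. For $x\notin P$, each $K$ contributes at most one element to $Y(x)$. Hence, for Borel $F$, the Borel set $\{(y,x):x\notin P,\ y\in Y(x)\setminus(F\cup S)\}$ has countable sections over $x$. Its projection to $\R^n$ is Borel by the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec}, and so $E$ is Borel.
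\end{proof}

\subsection{A smooth counterexample}
To prove Theorem \ref{counter}, we construct two families of curves. Every set of curves of the first family with at least half the total measure will cover a whole curve of the second. We begin with the combinatorial part, which iterates the counting argument of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}.

\begin{lem}\label{comb}
There are finite sets $\Sigma_j$ and a compact set $\cE\subset\prod_{j\ge1}(\Sigma_j\times\Sigma_j)$ of sequences $\omega=(\omega_j^0,\omega_j^1)_{j\ge1}$, with $\omega_j^0\ne\omega_j^1$ for all $j$, such that:
\begin{enumerate}[label=(\alph*)]
\item two distinct elements of $\cE$ differ at all large $j$;
\item if $K\subset\Sigma=\prod_j\Sigma_j$ is compact and has uniform product measure at least $1/2$, then $\prod_j\{\omega_j^0,\omega_j^1\}\subset K$ for some $\omega\in\cE$.
\end{enumerate}
\end{lem}
\begin{proof}
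Let $\delta_1=1/2$, $\delta_{j+1}=\delta_j^2/2$, and $r_j=2/\delta_j$. Define recursively $\Sigma_j=\{1,\dots,r_j\}^{\mathcal H_j}$, where $\mathcal H_j=\prod_{i<j}(\Sigma_i\times\Sigma_i)$ and $\mathcal H_1$ is a single point. Let $\cE$ be the set of $\omega$ such that, for every $j$, the vectors $\omega_j^0$ and $\omega_j^1$ differ in exactly one coordinate, namely the one indexed by $(\omega_1,\dots,\omega_{j-1})$. This set is closed. Since $\omega_j$ determines $\omega_1,\dots,\omega_{j-1}$, we have (a).

For (b), put $K_1=K$, and write $\nu$ for the uniform product measures. Suppose we have chosen $\omega_1,\dots,\omega_{j-1}$ and a compact set $K_j\subset\prod_{i\ge j}\Sigma_i$ with $\nu(K_j)\ge\delta_j$. For $\sigma\in\Sigma_j$, let $K_j^\sigma$ be the section of $K_j$ at $\sigma$. Partition $\Sigma_j$ into lines of $r_j$ points in the coordinate direction indexed by $(\omega_1,\dots,\omega_{j-1})$. On one of these lines, the average $\delta$ of $\nu(K_j^\sigma)$ is at least $\delta_j$. Summing over this line, the Cauchy--Schwarz inequality gives
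\[
\sum_{\sigma\ne\sigma'}\nu(K_j^\sigma\cap K_j^{\sigma'})\ge r_j^2\delta^2-r_j\delta\ge r_j^2\delta^2/2.
\]
So the line has two points $\omega_j^0\ne\omega_j^1$ whose sections intersect in a set $K_{j+1}$ with $\nu(K_{j+1})\ge\delta_{j+1}$. Every $K_j$ is nonempty, so every point of $\prod_j\{\omega_j^0,\omega_j^1\}$ is a limit of points of $K$. As $K$ is closed, (b) follows.
\end{proof}

Let $\psi(s)=\exp(-1/(s(1-s)))$ for $0<s<1$, and $\psi(s)=0$ otherwise. For $j\ge1$ and $\iota\in\{0,1\}$, put
\[
\psi_j^\iota(t)=\sum_{i\equiv\iota\ (\mathrm{mod}\ 2)}\psi(2^jt-i).
\]
At each $t$, at least one of $\psi_j^0(t)$ and $\psi_j^1(t)$ is zero. Given positive numbers $a_j$ and a bounded sequence $c=(c_j^0,c_j^1)_{j\geq1}$ in $\R^2$, let
\[
H_c=\sum_{j\ge1}a_j\big(c_j^0\psi_j^0+c_j^1\psi_j^1\big).
\]

\begin{lem}\label{level}
If $a_j$ decreases fast enough, then the following holds for every bounded sequence $c$. Suppose that $c$ has infinitely many nonzero terms, or that it has a last nonzero term and both entries of that term are nonzero. Then every level set of $H_c$ in $(0,1)$ is null.
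\end{lem}
\begin{proof}
Let $J\subset(0,1)$ be an open dyadic interval of length $2^{1-j}$, with open halves $J^0$ and $J^1$. Let $\mathcal V_J$ be the span of the constants and the functions $\psi_i^0,\psi_i^1$ with $i<j$. Its elements are analytic on $J$. For $v\in\mathcal V_J$, the function $v+\psi_j^\iota$ is analytic on $J^\iota$. It is not identically zero there, since otherwise $v$ would vanish to infinite order at the midpoint of $J$ without vanishing on $J$. So its zero set in $J^\iota$ is null. This settles the case where $c_j$ is the last nonzero term: on each $J^\iota$, the function $H_c$ minus any constant is a nonzero multiple of some $v+\psi_j^\iota$.

We claim that there is $\eta_j>0$ such that, for all $J$, $\iota$ and $v\in\mathcal V_J$,
\begin{equation}\label{sublevel}
|\{t\in J^\iota:|v(t)+\psi_j^\iota(t)|\le\eta_j\}|\le|J^\iota|/2.
\end{equation}
If not, then for some $J$ and $\iota$ there are $v_r\in\mathcal V_J$ violating \eqref{sublevel} with $1/r$ in place of $\eta_j$. Since $\mathcal V_J$ is finite dimensional, the supremum norms of $v_r+\psi_j^\iota$ on $J^\iota$ are bounded below. After normalizing, a subsequence converges uniformly to a nonzero element of $\mathcal V_J+\R\psi_j^\iota$ that vanishes on at least half of $J^\iota$. This contradicts analyticity.

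Now require that $\sum_{i>j}\sqrt{a_i}\le\eta_j\sqrt{a_j}$ for all $j$. Suppose $c$ has infinitely many nonzero terms, and put $\|c_j\|=\max(|c_j^0|,|c_j^1|)$. Since $\sqrt{a_j}\|c_j\|\to0$, there are infinitely many $j$ with $\sqrt{a_j}\|c_j\|\ge\sqrt{a_i}\|c_i\|$ for all $i>j$. For such $j$ we have $c_j\ne0$, and the terms of $H_c$ with $i>j$ contribute at most
\[
\sum_{i>j}a_i\|c_i\|\le\eta_ja_j\|c_j\|.
\]
Choose $\iota$ with $|c_j^\iota|=\|c_j\|$. By \eqref{sublevel}, a level set of $H_c$ occupies at most half of $J^\iota$. So it occupies at most three quarters of every dyadic interval of length $2^{1-j}$, for infinitely many $j$. By the Lebesgue density theorem it is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Identify each $\Sigma_j$ with a finite subset of $[0,1]$. Build a Cantor set $C_1\subset(1/2,1)$ of positive measure, by replacing each interval at step $j$ with $\#\Sigma_j$ disjoint equal subintervals. The natural homeomorphism $\sigma:C_1\to\Sigma$ takes normalized Lebesgue measure to the product measure. Since $\cE$ is compact and totally disconnected, there are also a compact null set $C_0\subset(0,1/2)$ and a homeomorphism $\omega:C_0\to\cE$. Put
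\[
c_j^\iota(\al)=\omega_j^\iota(\al)\quad\text{for }\al\in C_0,\qquad c_j^\iota(\al)=\sigma_j(\al)\quad\text{for }\al\in C_1.
\]
These functions are locally constant on $C=C_0\cup C_1$. Extend them to smooth functions $c_j^\iota:[0,1]\to[-1,1]$ with $c_j^\iota(\al)=-\al$ whenever $\dist(\al,C)\ge1/j$. Define $h(\al,t)=H_{c(\al)}(t)$, where $a_j$ decreases so fast that Lemma \ref{level} applies and the series converges in every $C^r$ norm.

\textbf{Proof of (a).} Let $\al\ne\al'$ in $(0,1)$, and put $c=c(\al)-c(\al')$. If both points are in $C_1$, then $c\ne0$ and $c_j^0=c_j^1$ for all $j$. In all other cases $c_j\ne0$ for all large $j$. Indeed, this follows from Lemma \ref{comb}(a) if both points are in $C_0$, and from $\omega_j^0\ne\omega_j^1$ if one is in $C_0$ and the other in $C_1$. If $\al\notin C$, then eventually $c_j^\iota(\al)=-\al$, while $c_j^\iota(\al')$ is nonnegative or equal to $-\al'$. By Lemma \ref{level}, the function $h(\al,\cdot)-h(\al',\cdot)$ has null level sets, which gives (a).

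\textbf{Proof of (b).} The set $\phi^*(E)$ and its sections are continuous images of Borel sets, hence measurable. By Fubini's theorem, it suffices to show that for each $\be\in\R$ the set $\{\al\in C_1:\be\notin\phi_\al(E)\}$ has measure at most $|C_1|/2$. If not, it contains a compact set $K$ with $|K|\ge|C_1|/2$. By Lemma \ref{comb}(b), there is $\al_0\in C_0$ with
\[
\prod_j\{\omega_j^0(\al_0),\omega_j^1(\al_0)\}\subset\sigma(K).
\]
Since $\be\in\phi_{\al_0}(E)$, the set $E$ contains a point $(t,\be+h(\al_0,t))$. For each $j$, choose $\iota_j$ with $\psi_j^{1-\iota_j}(t)=0$. There is $\al\in K$ with $\sigma_j(\al)=\omega_j^{\iota_j}(\al_0)$ for all $j$. Then $h(\al,t)=h(\al_0,t)$ term by term. So $\be\in\phi_\al(E)$, contradicting $\al\in K$.
\end{proof}

\section{Geometric applications}\label{sec:app}

\subsection{Efficient coverings and Nikodym-type sets}

\begin{thm}[Covering by translates]\label{translates}
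Let $\Gamma\subset\R^n$ be a nonempty $C^k$ submanifold of dimension $1\le d<n$ which has no contact of order $k$ with $\Gamma+v$ for any $v\ne0$. Let $\mu$ be a $\sigma$-finite Borel measure on $\R^n$.
\begin{enumerate}[label=(\alph*)]
\item There is a $\mu$-null Borel set $N$ such that every $y\in\R^n$ lies on a translate of $\Gamma$ contained in $N\cup\{y\}$.
\item For every $\mu$-measurable $F\subset\R^n$ there is a $G_\delta$ set $E$ with $F\subset E+\Gamma$ and $\mu((E+\Gamma)\setminus F)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Cover $\Gamma$ by countably many open sets $O_i$ such that $\Gamma\cap O_i=G_i^{-1}(0)$ for a $C^k$ submersion $G_i:O_i\to\R^m$. Apply Theorem \ref{generic} to the family $(\al,x)\mapsto G_i(\al-x)$, with $A=\R^n$ and the measure $\mu\times\delta_0$. Call the resulting set $N^i$, and put $N=\bigcup_i\{\al:(\al,0)\in N^i\}$. This set is $\mu$-null.

Given $y$, choose $x\in W=y-\Gamma$ that is generic for all $i$. Then $y\in x+\Gamma$. If $\al\in(x+\Gamma)\setminus N$, then $\al-\Gamma$ has contact of order $k$ with $y-\Gamma$ at $x$, and so $\al=y$. This proves (a).

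For (b), choose a $\sigma$-compact set $C\subset\R^n\setminus(F\cup N)$ with $\mu(\R^n\setminus(F\cup C))=0$, and let $E=\R^n\setminus(C-\Gamma)$. This $G_\delta$ set consists of those $x$ for which $x+\Gamma$ misses $C$. By (a), every point of $F$ lies on such a translate.
\end{proof}

\begin{ex}[Spheres]
A sphere is determined by its tangent plane and curvature at one point. So Theorem \ref{translates} applies to the unit sphere in $\R^n$, $n\ge2$, with $k=2$. For $n=2$, part (b) answers the question in \cite{CMT} about the full unit circle. Part (a) gives a null set containing, for every $y$, a unit sphere through $y$ with only $y$ removed. The constructions in \cite[Theorem 6.9]{CC} and \cite[Theorem 1.1]{CDK} remove a great $(n-2)$-sphere.
\end{ex}

\begin{ex}[Analytic submanifolds]
Theorem \ref{translates} applies, with $k=\infty$, to every compact connected real analytic submanifold $\Gamma$ of dimension $1\le d<n$. Indeed, the points of $\Gamma$ at which it has contact of infinite order with $\Gamma+v$ form a closed set, which is also open by analyticity. If this set is nonempty, then $\Gamma\subset\Gamma+v$, and compactness forces $v=0$.
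\end{ex}

\begin{ex}[Planes]
Let $\al\in\R^p$ with $p\geq1$, and let $x=(L,c)$ consist of an $m\times p$ matrix and a vector in $\R^m$. Put $\phi_\al(x)=L\al+c$. The kernel $\{(L,-L\al)\}$ determines $\al$, so $T=\emp$ for $k=1$. Each $\phi^*(\{x\})$ is a $p$-plane in $\R^{p+m}$. By Theorem \ref{main}, for any $\sigma$-finite Borel measure $\mu$ on $\R^{p+m}$, every $\mu$-measurable set can be covered by $p$-planes with $\mu$-null excess. The case $p=m=1$ is Cs\"ornyei's theorem \cite{Cs}.
\end{ex}

\subsection{Pinned distance sets}
Write $\Delta_\al(E)=\{|x-\al|:x\in E\}$. In \cite[Section 5.2]{CFMMT}, these sets are prescribed for almost every pin on a line in the plane. We can prescribe them at all pins at once.

\begin{thm}
Let $n\ge2$, and let $F\subset\R^n\times(0,\infty)$ be Borel. There is a Borel set $E\subset\R^n$ such that $\Delta_\al(E)\supset F_\al$ and $|\Delta_\al(E)\setminus F_\al|=0$ for every $\al\in\R^n$.
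\end{thm}
\begin{proof}
Apply Theorem \ref{main} to $\phi_\al(x)=|x-\al|$ on $\{x\ne\al\}$, with $k=2$. Distinct fibers are distinct spheres, so $T=\emp$. The sets $\Delta_\al(E)$ and $\phi_\al(E)$ differ at most by the point $0$.
\end{proof}

\subsection{Orthogonal projections}
For Borel data, Falconer's theorem \cite{Fal} holds with no exceptional subspaces. Let $G(n,m)$ be the Grassmannian, and let $\pi_V$ be the orthogonal projection onto $V\in G(n,m)$.

\begin{thm}
Let $F_V\subset V$ for each $V\in G(n,m)$, and suppose that $\{(V,\be):\be\in F_V\}$ is Borel. There is a Borel set $E\subset\R^n$ such that $\pi_V(E)\supset F_V$ and $\mathcal H^m(\pi_V(E)\setminus F_V)=0$ for every $V\in G(n,m)$.
\end{thm}
\begin{proof}
Partition $G(n,m)$ into finitely many locally closed sets, on each of which $V$ has a continuously varying orthonormal basis. Let $A$ be their topological disjoint union. In these bases, the maps $\pi_V$ form a $C^1$ family with values in $\R^m$. The fibers of $\pi_V$ are parallel to $V^\perp$, so $T=\emp$, and Theorem \ref{main} applies.
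\end{proof}

\begin{thebibliography}{99}

\bibitem{CCGSYZ} A. Chang, M. Chen, S. Guo, M. Shen, T. Yang, and J. Zahl, \textit{On planar Nikodym-type sets}, arXiv:2609.39217.

\bibitem{CC} A. Chang and M. Cs\"ornyei, \textit{The Kakeya needle problem and the existence of Besicovitch and Nikodym sets for rectifiable sets}, Proc. Lond. Math. Soc. 118 (2019), 1084--1114.

\bibitem{CCHK} A. Chang, M. Cs\"ornyei, K. H\'era, and T. Keleti, \textit{Small unions of affine subspaces and skeletons via Baire category}, Adv. Math. 328 (2018), 801--821.

\bibitem{CDK} A. Chang, G. Dosidis, and J. Kim, \textit{Nikodym sets and maximal functions associated with spheres}, Rev. Mat. Iberoam. 41 (2025), 1009--1056.

\bibitem{CFMMT} A. Chang, R. Fraser, A. McDonald, M. Meyer, and K. Taylor, \textit{Prescribed projections for a general class of maps and efficient covering by variable plane curves}, arXiv:2609.31602.

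\bibitem{CMT} A. Chang, A. McDonald, and K. Taylor, \textit{Prescribed projections and efficient coverings by curves in the plane}, arXiv:2310.08776.

\bibitem{Cs} M. Cs\"ornyei, \textit{How to make Davies' theorem visible}, Bull. London Math. Soc. 33 (2001), 59--66.

\bibitem{Dav} R. O. Davies, \textit{On accessibility of plane sets and differentiation of functions of two real variables}, Proc. Cambridge Philos. Soc. 48 (1952), 215--232.

\bibitem{Fal} K. J. Falconer, \textit{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. 53 (1986), 48--64.

\bibitem{Kec} A. S. Kechris, \textit{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kor} T. W. K\"orner, \textit{Besicovitch via Baire}, Studia Math. 158 (2003), 65--78.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, \textit{On a problem of K. Zarankiewicz}, Colloq. Math. 3 (1954), 50--57.

\bibitem{Mar} J. M. Marstrand, \textit{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. 4 (1954), 257--302.

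\bibitem{Saw} E. Sawyer, \textit{Families of plane curves having translates in a set of measure zero}, Mathematika 34 (1987), 69--76.

\end{thebibliography}
\end{document}
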